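\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition*}{Definition}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}

\title{A sharp extension theorem for signotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Levi's extension lemma, a pseudoline through two prescribed points can be added to any pseudoline arrangement. Bergold, Felsner, and Scheucher proved an analogue for two crossing points of a signotope of odd rank.

We extend their theorem to arbitrary points of possibly non-simple arrangements, and show that in even rank it holds for all but an exponentially small fraction of the disjoint pairs of crossing points. We then show that two points is the limit for each individual signotope: no signotope of rank $r$ on at least $9(r-2)$ elements is $3$-extendable, and none on at least $4(r-1)$ elements is $4$-extendable. Finally, we determine all triples $(r,t,n)$ such that every $r$-signotope on $n$ elements is $t$-extendable, and all families of crossing points that can be prescribed in every signotope.
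\end{abstract}

\section{Introduction}

Any $d$ points of $\R^d$ lie on a hyperplane. In the plane this fact survives the passage from lines to pseudolines: by Levi's extension lemma \cite{Levi}, two points that are not on a common pseudoline of an arrangement can be joined by a new one. In dimension three, Goodman and Pollack \cite{GP} showed that three points cannot always be prescribed, and Richter-Gebert \cite{RG} showed the same for two points.

Bergold, Felsner, and Scheucher \cite{BFS} found that a two-point lemma does hold in every even dimension for the arrangements encoded by signotopes; see also \cite{Ber}. In this article we remove the genericity assumptions from their theorem and determine its limits with respect to the rank, the number of prescribed points, the number of elements, and the intersection pattern.

\subsection{Signotopes}

Throughout, $r\ge3$ and $d=r-1$. The ground set $E$ is a set of $n\ge r$ real numbers, of which only the order matters. An \emph{$r$-signotope} is a map $\sigma\colon\binom Er\to\{+,-\}$ such that, for every \emph{packet} $Y=\{y_1<\dots<y_{r+1}\}\subseteq E$, the sequence
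\[
\sigma(Y\setminus y_1),\ \dots,\ \sigma(Y\setminus y_{r+1})
\]
changes sign at most once. Signotopes are the elements of the higher Bruhat orders \cite{MS,Zie,FW}. The $d$-subsets of $E$ are the crossing points of the associated arrangement in $\R^d$. An $r$-subset is a \emph{fliple} if reversing its sign gives a signotope again. An \emph{extension at position $s\in\R\setminus E$} is a signotope on $E\cup s$ that restricts to $\sigma$.

\begin{definition*}
A family $\F$ of $d$-subsets is \emph{extendable} in $\sigma$ if there is an extension, at some position $s$, in which $I\cup s$ is a fliple for all $I\in\F$. As in \cite{BFS}, $\sigma$ is \emph{$t$-extendable} if every family of $t$ pairwise disjoint $d$-subsets is extendable.
\end{definition*}

For $n<t(r-1)$ the second condition is vacuous.

\begin{theorem}[Bergold, Felsner, and Scheucher \cite{BFS}]\label{thm:bfs}
Signotopes of odd rank are $2$-extendable. More generally, a pair $\{I,J\}$ is extendable whenever $r+|I\cap J|$ is odd.
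\end{theorem}

To speak about other points and about non-simple arrangements we use oriented matroids \cite{OM}. A \emph{signotopal arrangement} of rank $r$ on $E$ is an oriented matroid on $E\cup g$ with a chirotope $\chi$ such that
\[
\chi(x_1,\dots,x_d,g)=-\qquad\text{for all }x_1<\dots<x_d\text{ in }E.
\]
Here $g$ is the hyperplane at infinity, and the condition says that the contraction by $g$ is the alternating oriented matroid. Restricting $\chi$ to increasing $r$-tuples of $E$ identifies the uniform signotopal arrangements with the $r$-signotopes; this is the dual form of \cite[Theorem~4.1]{Zie}.

A \emph{point} is a covector $P$ with $P(g)=+$. It stands for the points in a face of any dimension. An \emph{extension at position $s$} is a signotopal arrangement on $E\cup s$ that restricts to the given one. It \emph{passes through} $P$ if $(P,0)$ is one of its covectors. We identify signs with $-1,0,1$ and write $\pi_K(x)=\prod_{k\in K}(x-k)$.

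\subsection{An extension theorem for arbitrary points}

For distinct points $P,Q$ let
\begin{equation}\label{eq:delta}
C=\{e\in E: P(e)=Q(e)=0\},\qquad \delta(e)=\sgn\bigl((P(e)-Q(e))\,\pi_C(e)\bigr).
\end{equation}

\begin{theorem}[Extension theorem for arbitrary points]\label{thm:levi}
Let $P,Q$ be distinct points of a signotopal arrangement of rank $r\ge3$.
\begin{enumerate}
\item[(a)] If $r+|C|$ is odd, then some extension passes through $P$ and $Q$.
\item[(b)] If $\delta(a)\delta(b)<0$ for two elements $a<b$, then some extension at a position between $a$ and $b$ passes through $P$ and $Q$.
\end{enumerate}
\end{theorem}

With $C=\emptyset$, part (a) is Levi's lemma in every odd rank, with no assumption of simplicity and no restriction to crossing points. Part (b) has no parity hypothesis. Its proof shows that Theorem~\ref{thm:bfs} is almost true in even rank.

\begin{corollary}\label{cor:even}
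In every signotope of even rank $r$ on $n\ge 2(r-1)$ elements, less than a fraction $(27/64)^{r/2-1}$ of the pairs of disjoint $(r-1)$-subsets are not extendable.
\end{corollary}

\subsection{The limits of extendability}

Since a hyperplane can be put through $r-1$ points, one may hope to prescribe more than two points in high rank, at least in well-behaved signotopes. Our next theorem rules this out.

\begin{theorem}[No extension through three points]\label{thm:three}
Let $\sigma$ be any $r$-signotope on $n$ elements, $r\ge3$.
\begin{enumerate}
\item[(a)] If $n\ge9(r-2)$, then $\sigma$ is not $3$-extendable.
\item[(b)] If $\sigma$ is constantly $+$ and $n\ge3(r-1)$, then $\sigma$ is not $3$-extendable.
\item[(c)] If $t\ge4$ and $n\ge t(r-1)$, then $\sigma$ is not $t$-extendable.
\end{enumerate}
\end{theorem}

The bounds in (b) and (c) are best possible, and the bound in (a) is within a factor of $3$. We have not been able to decide whether (a) holds for all $n\ge3(r-1)$. To our recollection, examples that are not $4$-extendable were found earlier by Y.~Alves Radtke, and we claim no novelty for the existence of such examples.

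For $r=4,6,8,10,12$, signotopes on $2r$ elements that are not $2$-extendable were found by computer in \cite{BFS}, and examples were conjectured to exist in all even ranks $r\ge4$. We construct examples on the least possible number $2r-2$ of elements for all even $r\ge6$. This completes the following classification.

\begin{theorem}[All parameters]\label{thm:all}
Let $r\ge3$, $t\ge2$, and $n\ge t(r-1)$. Every $r$-signotope on $n$ elements is $t$-extendable if and only if $t=2$ and either $r$ is odd or $(r,n)\in\{(4,6),(4,7)\}$.
\end{theorem}

The case $(r,t)=(4,2)$ is quoted from the computer enumeration in \cite{BFS}. Nothing else in this article uses a computer.

Our last result is a full converse of Theorem~\ref{thm:bfs}, in which the prescribed sets may intersect in any way.

\begin{theorem}[All intersection patterns]\label{thm:families}
Let $\F$ be a finite family of at least two distinct $(r-1)$-subsets of $\R$. Then $\F$ is extendable in every $r$-signotope whose ground set contains $\bigcup\F$ if and only if $\F=\{I,J\}$ and $r+|I\cap J|$ is odd.
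\end{theorem}

The proofs are guided by the interpolation model of Eli\'a\v s and Matou\v sek \cite{EM} and Miyata \cite{Miy}. There the elements are points $(e,h(e))$ of the plane, and a crossing point $I$ is the polynomial of degree less than $d$ that interpolates $h$ on $I$. In this model Theorem~\ref{thm:levi} is the intermediate value theorem. Theorem~\ref{thm:three} will follow by counting zeros.

\section{Preliminaries}\label{sec:prelim}

Fix a signotopal arrangement $\A$. A \emph{vertex} is a point that is a cocircuit. Any $d$ elements of $E$ form a basis together with $g$. Hence a point is a vertex if and only if it has at least $d$ zeros, and each $d$-set $I$ determines a vertex $P_I$. For a signotope we identify $I$ with $P_I$, and
\begin{equation}\label{eq:vertex}
P_I(e)=-\chi(I,e)=-\sigma(I\cup e)\sgn\pi_I(e)\qquad(e\notin I).
\end{equation}

A \emph{line} is a $(d-1)$-subset $K$ of $E$. The cocircuits that vanish at $g$ are the sign vectors $\pm D_K$, where $D_K(e)=\sgn\pi_K(e)$. The contraction $\A/K$ has rank $2$, so the vertices vanishing on $K$ form a sequence leading from $-D_K$ to $D_K$. Along it, the sign at each $e\in E\setminus K$ changes monotonically from $-D_K(e)$ to $D_K(e)$, and is zero at exactly one vertex.

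For a signotope, write $a<_Kb$ if $K\cup a$ precedes $K\cup b$ in this sequence. This is a linear order on $E\setminus K$, and
\begin{equation}\label{eq:line}
a<_Kb\iff P_{K\cup a}(b)=-\sgn\pi_K(b)\iff P_{K\cup b}(a)=\sgn\pi_K(a).
\end{equation}

For a position $s$, direct every line $K$ towards $\sgn\pi_K(s)\cdot D_K$. Let $G_s$ be the digraph on the vertices with an arc $V\to W$ whenever $V$ precedes $W$ on a directed line. For a signotope, \eqref{eq:vertex} and \eqref{eq:line} give
\begin{equation}\label{eq:arc}
K\cup a\to K\cup b\iff\sigma(K\cup\{a,b\})\,(b-a)\,\pi_K(s)>0.
\end{equation}
Moving $s$ past an element corresponds to the rotation used in \cite{BFS}.

\begin{lemma}\label{lem:pass}
Let $s,s'$ be positions in the two gaps of $E$ next to an element $e$. Then $G_{s'}$ arises from $G_s$ by reversing the lines that contain $e$. Every arc $V\to W$ of either graph satisfies $V(e)\le W(e)$, and $V(e)=W(e)=0$ holds exactly if its line contains $e$.
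\end{lemma}

\begin{proof}
If $e\in K$, then $\pi_K(s)$ and $\pi_K(s')$ have opposite signs. Otherwise both have the sign $D_K(e)$, so $K$ is directed towards the end that is positive at $e$.
\end{proof}

For signotopes the next lemma is due to Felsner and Weil \cite[Lemma~10]{FW}.

\begin{lemma}\label{lem:acyclic}
Every $G_s$ is acyclic.
\end{lemma}

\begin{proof}
Consider a directed cycle and an element $e$ next to $s$. By Lemma~\ref{lem:pass} the sign at $e$ is constant on the cycle, and either all or none of its lines contain $e$. So the cycle, possibly reversed, is also directed on the other side of $e$. Continuing in both directions, we find that the sign at every element is constant on the cycle. Then all its vertices coincide, a contradiction.
\end{proof}

We write $\prec_s$ for the partial order generated by $G_s$. A map $\lambda$ from the vertices to $\{-,0,+\}$ is \emph{monotone at $s$} if, for every arc $V\to W$ of $G_s$, we have $\lambda(V)\le\lambda(W)$ and not both values are zero.

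\begin{lemma}\label{lem:extend}
If $\lambda$ is monotone at $s$, then there is an extension at $s$ in which $(V,\lambda(V))$ is a cocircuit for every vertex $V$ of $\A$. If $\A$ is a signotope and $\lambda$ has no zeros, then the extension is a signotope.
\end{lemma}

\begin{proof}
Put $\lambda(-V)=-\lambda(V)$ and $\lambda(\pm D_K)=\pm\sgn\pi_K(s)$. By Las Vergnas' theorem \cite[Theorem~7.1.8]{OM}, an antisymmetric sign function on the cocircuits defines a single-element extension if it does so on every contraction of rank $2$.

For the contraction by a line, the signs along the directed line, including its ends, are $-\dots-+\dots+$ with at most one zero in between, as required. The other contractions of rank $2$ are contractions of $\A/g$. On $\A/g$ our function describes the addition of the vector $(1,s,\dots,s^{d-1})$ to the vectors $(1,e,\dots,e^{d-1})$. Hence the extension exists, and its contraction by $g$ is alternating. It is uniform if $\A$ is uniform and $\lambda$ has no zeros.
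\end{proof}

The following obstruction is used in Sections~\ref{sec:even} and~\ref{sec:families}.

\begin{lemma}\label{lem:path}
Let $\sigma$ be a signotope. If $G_s$ has a directed path of length at least two from $I$ to $J$, then no extension at $s$ has both $I\cup s$ and $J\cup s$ as fliples.
\end{lemma}

\begin{proof}
In any extension at $s$, the sign $P_V(s)$ is weakly increasing along the directed lines, and hence along the path. Let $V$ be an inner vertex of the path. If $I\cup s$ is a fliple, we can make $P_I(s)=+$ without changing $P_V(s)$, so $P_V(s)=+$. In the same way, if $J\cup s$ is a fliple, then $P_V(s)=-$.
\end{proof}

Our last tool reflects the fact that two curves in Miyata's representation \cite{Miy} cross at most $d-1$ times. Zeros are ignored when we count sign changes.

\begin{lemma}\label{lem:zeros}
For distinct points $P,Q$, the function $\delta$ in \eqref{eq:delta} has at most $d-1-|C|$ sign changes.
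\end{lemma}

\begin{proof}
Since $P\ne Q$, we have $|C|<d$. Suppose that $\delta$ alternates on $d+1-|C|$ elements, and let $Y$ consist of these elements and $C$. Then $Y$ supports an alternating circuit of $\A/g$. So $\A$ has a circuit $Z$, supported in $Y\cup g$, with $Z(y)=\sgn\pi_{Y\setminus y}(y)$ on $Y$. The product $Z(y)\sgn\pi_C(y)$ alternates on $Y\setminus C$. Replacing $Z$ by $-Z$ if necessary, we get $Z(y)=\sgn(P(y)-Q(y))$ on $Y\setminus C$. Thus
\[
Z(y)P(y)\ge0\ge Z(y)Q(y)\qquad\text{for all }y\in Y.
\]
If $Z(g)\ge0$, then orthogonality of $Z$ and $P$ forces $Z(g)=0$ and $P|_Y=0$. If $Z(g)\le0$, we likewise get $Z(g)=0$ and $Q|_Y=0$. So both points vanish on $Y$, which contradicts $|Y|>|C|$.
\end{proof}

\section{Extension theorem for arbitrary points}

The next proposition is a local form of the rotation argument of \cite{BFS}.

\begin{proposition}\label{prop:incomp}
Let $P,Q$ be distinct vertices. Under either hypothesis of Theorem~\ref{thm:levi} there is a position $s$ such that $P$ and $Q$ are incomparable in $\prec_s$. Under hypothesis (b) we can take $a<s<b$.
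\end{proposition}

\begin{proof}
Put $c(s)=+$ if $Q\prec_sP$, and $c(s)=-$ if $P\prec_sQ$. Suppose that $c$ is defined at positions $s,s'$ on the two sides of an element $e$. We apply Lemma~\ref{lem:pass}.

If $e\in C$, then every vertex of a directed path between $P$ and $Q$ vanishes at $e$. The whole path is reversed when we pass $e$, so $c(s')=-c(s)$.

If $e\notin C$, then $c(s')=c(s)$. Otherwise $G_s\cup G_{s'}$ contains a closed directed walk through $P$ and $Q$. The sign at $e$ is constant on this walk, and nonzero as $e\notin C$. So none of its lines contains $e$ and the walk lies in $G_s$, contrary to Lemma~\ref{lem:acyclic}.

Hence $\gamma(s)=c(s)\sgn\pi_C(s)$ is constant on any interval in which $c$ is defined at all positions. If $\delta(e)\ne0$ and $c$ is defined at a position $s$ next to $e$, then $\gamma(s)=\delta(e)$, again by Lemma~\ref{lem:pass}. This proves the claim under hypothesis (b).

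Now suppose that $c$ is defined everywhere, and let $s<\min E$ and $s'>\max E$. For every line we have $\sgn\pi_K(s)=(-1)^{d-1}\sgn\pi_K(s')$, so $c(s)=(-1)^{d-1}c(s')$. Therefore $\gamma(s)=(-1)^{d-1+|C|}\gamma(s')$, and $r+|C|$ is even.
\end{proof}

\begin{proposition}\label{prop:through}
If two vertices $P,Q$ are incomparable in $\prec_s$, then some extension at $s$ passes through both. If $\A$ is a signotope, then the pair is extendable.
\end{proposition}

\begin{proof}
Let $\lambda$ be $0$ on $P$ and $Q$, negative on the vertices strictly below one of them, and positive elsewhere. This map is monotone, so Lemma~\ref{lem:extend} applies. It stays monotone if the two zeros are replaced by arbitrary nonzero signs. For a signotope, these four choices give four extensions, which by \eqref{eq:vertex} differ only by the two required flips.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:levi}}

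For two vertices, the theorem follows from Propositions~\ref{prop:incomp} and~\ref{prop:through}. We reduce to this case by adding auxiliary elements.

Suppose that $P$ is not a vertex. The face $P$ has a vertex $V$ and an edge incident to $V$. This edge lies on a line $K$, and its other end $W$ is a vertex or one of $\pm D_K$. Fix any position $s$. There is a monotone $\lambda$ without zeros for which $V$ and $W$ receive opposite signs in Lemma~\ref{lem:extend}. Indeed, if $W=\pm D_K$, a constant map will do. Otherwise let $\lambda$ be negative exactly on the down-set generated by the smaller of $V$ and $W$.

Consider the resulting extension. Composing the lifts of $V$ and $W$ with a lift of $P$ shows that $(P,+)$ and $(P,-)$ are covectors. By elimination, so is $(P,0)$. Likewise, if $U$ is a vertex of the face $Q$, then $(Q,\lambda(U))$ is a covector. Replace $P$ and $Q$ by $(P,0)$ and $(Q,\lambda(U))$. The set $C$ and the old values of $\delta$ are unchanged, and $P$ has gained a zero.

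After finitely many such steps, applied to $P$ and then to $Q$, both points are vertices. We extend through them and delete the auxiliary elements. \qed

\subsection{Proof of Corollary~\ref{cor:even}}

Let $d=2q+1$. It suffices to bound the fraction of non-extendable pairs among the $\binom{4q+1}{2q}$ partitions of a fixed $2d$-set $W\subseteq E$ into two $d$-sets. Call a $d$-set $I\subset W$ \emph{low} if $P_I$ is negative on $W\setminus I$. If the partition $\{I,J\}$ is not extendable, then $P_I-P_J$ does not take both signs, by Propositions~\ref{prop:incomp} and~\ref{prop:through}. Hence $I$ or $J$ is low.

We claim that a low set $\{i_1<\dots<i_d\}$ is determined by $i_2,i_4,\dots,i_{2q}$. (A similar count for triangulations of cyclic polytopes appears in \cite{OT}.) Suppose that two low sets $I,I'$ share these entries and differ in $m\ge1$ others. Then $C=I\cap I'$ has size $d-m$. If $i_k\ne i'_k$, then $P_I-P_{I'}$ is positive at $i_k$ and negative at $i'_k$, and no element of $I\cup I'$ lies between them. So $\delta$ has at least $m$ sign changes, contrary to Lemma~\ref{lem:zeros}.

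The $q$ entries are pairwise non-consecutive among the $4q$ inner elements of $W$. Thus there are at most $\binom{3q+1}{q}$ low sets, and the fraction is at most $R_q=\binom{3q+1}{q}/\binom{4q+1}{2q}$. The corollary follows from $R_0=1$ and
\[
\frac{R_{q+1}}{R_q}=\frac34\cdot\frac{9q^2+18q+8}{16q^2+32q+15}<\frac{27}{64}.
\]
\qed

\section{Three and more prescribed points}

In this section $\sigma$ is a signotope. An extension through two crossing points adds a zero to their difference. If the difference already has the maximum number of sign changes, this restricts the position of the new element.

\begin{lemma}\label{lem:confine}
Let $I,J$ be disjoint $d$-sets. Suppose there are $d-1$ intervals, with endpoints in $E$ and disjoint interiors, such that $P_I-P_J$ has opposite nonzero signs at the two ends of each. If $I\cup s$ and $J\cup s$ are fliples of an extension, then $s$ lies in one of these intervals.
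\end{lemma}

\begin{proof}
The two fliples are not in a common packet, since $2d+1>r+1$. They can therefore be flipped independently, so we can give $P_I(s)-P_J(s)$ either sign. If $s$ is in none of the intervals, choose the sign opposite to that at the nearest endpoint. Then $P_I-P_J$ has $d$ sign changes in the extension, contrary to Lemma~\ref{lem:zeros}.
\end{proof}

\begin{lemma}\label{lem:twolines}
Let $K=\{k_1,\dots,k_{d-1}\}$ and $K'=\{k'_1,\dots,k'_{d-1}\}$ be disjoint lines such that the intervals with endpoints $k_i,k'_i$ are pairwise disjoint. Let $x,y\notin K\cup K'$ be distinct elements with
\[
x<_Kk'_i\quad\text{and}\quad k_i<_{K'}y\qquad\text{for all }i.
\]
If $K\cup\{x,s\}$ and $K'\cup\{y,s\}$ are fliples of an extension at $s$, then $s$ lies between $k_i$ and $k'_i$ for some $i$.
\end{lemma}

\begin{proof}
By \eqref{eq:line}, the difference $P_{K'\cup y}-P_{K\cup x}$ equals $\sgn\pi_K(k'_i)$ at $k'_i$ and $\sgn\pi_{K'}(k_i)$ at $k_i$. The factors $k'_i-k_j$ and $k_i-k'_j$ have the same sign for $j\ne i$ and opposite signs for $j=i$. Now apply Lemma~\ref{lem:confine}.
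\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}

For (a) and (b) we find lines $K',K,K''$ with
\[
k'_1<k_1<k''_1<k'_2<k_2<k''_2<\dots<k'_{d-1}<k_{d-1}<k''_{d-1}
\]
and three further distinct elements $x,y,z$ such that, for all $i$,
\begin{equation}\label{eq:goal}
x<_Kk'_i,\qquad x<_Kk''_i,\qquad k_i<_{K'}y,\qquad k_i<_{K''}z.
\end{equation}
The sets $K\cup x$, $K'\cup y$, $K''\cup z$ are then pairwise disjoint. By Lemma~\ref{lem:twolines}, the position of an extension for all three would lie both in an interval $(k'_i,k_i)$ and in an interval $(k_j,k''_j)$. This is impossible.

\medskip\noindent
(a) Split the first $9(d-1)$ elements into consecutive blocks
\[
A_1<M_1<B_1<\dots<A_{d-1}<M_{d-1}<B_{d-1},\qquad |A_i|=|B_i|=2,\quad |M_i|=5.
\]
Choose all $k'_i\in A_i$, $k_i\in M_i$, and $k''_i\in B_i$ independently and uniformly at random. With $M=\bigcup_iM_i$, let
\begin{itemize}
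\item $x$ be the smallest element of $\bigcup_i(A_i\cup B_i)$ with respect to $<_K$,
\item $y$ be the largest element of $M$ with respect to $<_{K'}$,
\item $z$ be the largest element of $M\setminus y$ with respect to $<_{K''}$.
\end{itemize}
These three elements are distinct. Since $x$ depends only on $K$, it belongs to $K'\cup K''$ with probability $1/2$. Since $y$ and $z$ depend only on $K'$ and $K''$, each belongs to $K$ with probability $1/5$. As $\frac12+\frac15+\frac15<1$, some choice avoids all three events. For this choice \eqref{eq:goal} holds.

\medskip\noindent
(b) Let $E=\{1,\dots,n\}$. By \eqref{eq:vertex} and \eqref{eq:line}, every $<_K$ is the natural order. Take $x=1$, $(k'_i,k_i,k''_i)=(3i-1,3i,3i+1)$, $y=3d-1$, and $z=3d$.

\medskip\noindent
(c) Split the first $2d$ elements into $d$ consecutive pairs, and consider the $d$-sets that contain one element of each pair. Fix $s_0>\max E$. By Lemma~\ref{lem:acyclic}, one of these sets, say $J=\{j_1<\dots<j_d\}$, receives no arc of $G_{s_0}$ from the others. (Roch \cite{Roch} showed that this subgraph is even a unique sink orientation.) Let $i_k$ be the partner of $j_k$, and $I=\{i_1,\dots,i_d\}$. Then $j_k<_{J\setminus j_k}i_k$, so \eqref{eq:line} gives
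\[
P_I(i_k)-P_J(i_k)=\sgn\pi_{J\setminus j_k}(i_k)=(-1)^{d-k}.
\]
By Lemma~\ref{lem:confine}, an extension for $\{I,J\}$ has its position between the first and the $2d$-th element. The next $2d$ elements give a second pair, which confines the position to a disjoint interval. So these four sets are not extendable, and neither is any family of $t$ disjoint $d$-sets containing them. \qed

\section{Smallest examples in even rank}\label{sec:even}

Let $d\ge5$ be odd, $I=\{-d,\dots,-1\}$, $J=\{1,\dots,d\}$, and $E=I\cup J$. For an $r$-set $X$ put
\[
T(X)=X\cap\{\pm1,\pm d\},\qquad w(X)=|X\cap\{\pm1\}|-|X\cap\{\pm d\}|.
\]
Define $\sigma(X)=-$ if $|X\cap J|$ is even and one of the following holds:
\begin{enumerate}
\item[(i)] $w(X)>0$;
\item[(ii)] for some $\varepsilon=\pm1$, we have $T(X)=\{\varepsilon,-\varepsilon d\}$ and exactly two elements of $X$ have sign $\varepsilon$;
\item[(iii)] for some $\varepsilon=\pm1$, we have $T(X)=\{\varepsilon,\varepsilon d\}$ and $2\varepsilon\in X$.
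\end{enumerate}
In all other cases let $\sigma(X)=+$. Since $r$ is even, $\sigma(-X)=\sigma(X)$.

\begin{lemma}
The map $\sigma$ is an $r$-signotope.
\end{lemma}

\begin{proof}
An \emph{inward move} replaces an element of $X$ by an element outside $X$ of the same sign and smaller absolute value. Such a move preserves $\sigma(X)=-$. Indeed, negative sets have $w\ge0$, and a move that changes $T$ increases $w$. A move that fixes $T$ preserves (i) and (ii). It also preserves (iii), because $2\varepsilon$ cannot move when $\varepsilon\in X$.

Let $Y$ be a packet. It has odd size, so by symmetry we may assume that $|Y\cap J|$ is even. Then $\sigma(Y\setminus y)=+$ for $y>0$. For $y<y'<0$, the set $Y\setminus y$ arises from $Y\setminus y'$ by an inward move. Hence all minus signs of the packet precede all plus signs.
\end{proof}

\begin{proposition}\label{prop:even}
The pair $\{I,J\}$ is not extendable in $\sigma$.
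\end{proposition}

\begin{proof}
By Lemma~\ref{lem:path} it suffices to find a directed path of length $d$ from $I$ to $J$ in every $G_s$. Lines have even size. So by \eqref{eq:arc} the reflection $x\mapsto-x$, which exchanges $I$ and $J$, maps $G_s$ to the reverse of $G_{-s}$. We may thus assume $s<1$.

Given orderings $\alpha_1,\dots,\alpha_d$ of $I$ and $\beta_1,\dots,\beta_d$ of $J$, let the $k$-th step of the path replace $\alpha_k$ by $\beta_k$. Put
\[
X^k=\{\alpha_k,\dots,\alpha_d,\beta_1,\dots,\beta_k\},\qquad \ell_k=|\{i>k:\alpha_i<s\}|.
\]
By \eqref{eq:arc} we need $\sigma(X^k)=(-1)^{\ell_k}$ for all $k$. Note that $\sigma(X^k)=+$ for odd $k$. Let $\ell$ be the number of elements of $I$ to the left of $s$. Entries of the orderings that are not specified below are arbitrary.

\smallskip
\emph{Case 1: $\ell$ is even and $2\le\ell\le d-1$.} Let $\alpha_1=-1$, and let $\alpha_2,\dots,\alpha_{\ell+1}$ be the elements left of $s$, with $\alpha_2=-d$. Then $\ell_k=\max(\ell+1-k,0)$, which is odd exactly for even $k\le\ell$. Let $\beta_1=1$, $\beta_{\ell+1}=d$, and, if $\ell<d-1$, let $\beta_d=2$. For even $k$ we obtain:
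\begin{itemize}
\item if $k=2$, then $T(X^k)=\{1,-d\}$ and $X^k$ has two positive elements, so $\sigma(X^k)=-$;
\item if $2<k\le\ell$, then $T(X^k)=\{1\}$, so $\sigma(X^k)=-$;
\item if $k>\ell$, then $T(X^k)=\{1,d\}$ and $2\notin X^k$, so $\sigma(X^k)=+$.
\end{itemize}
No line of this path contains $-1$, so the path for $\ell=d-1$ also serves for $\ell=d$.

\smallskip
\emph{Case 2: $\ell$ is odd and $1\le\ell\le d-2$.} Then $m=d-\ell$ is even. Let $\alpha_1=-d$, and let $\alpha_2,\dots,\alpha_{m+1}$ be the elements of $I$ right of $s$, with $\alpha_2=-1$. Then $\ell_k=\min(\ell-1,d-k)$, which is odd exactly for even $k>m$. Let $\beta_1=d$, $\beta_2=2$, and $\beta_{m+1}=1$. For even $k$ we obtain:
\begin{itemize}
\item if $k=2$, then $T(X^k)=\{-1,d\}$ and $X^k$ has $d-1>2$ negative elements, so $\sigma(X^k)=+$;
\item if $2<k\le m$, then $T(X^k)=\{d\}$, so $\sigma(X^k)=+$;
\item if $k>m$, then $T(X^k)=\{1,d\}$ and $2\in X^k$, so $\sigma(X^k)=-$.
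\end{itemize}
No line of this path contains $-d$, so the path for $\ell=1$ also serves for $\ell=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}

For $t\ge3$ apply Theorem~\ref{thm:three}(b) and (c). For $t=2$ and odd $r$ apply Theorem~\ref{thm:bfs}.

Now let $t=2$ and let $r$ be even. Every signotope has an extension, by Lemma~\ref{lem:extend} with constant $\lambda$. A non-extendable family stays non-extendable in an extension, because a fliple remains a fliple when other elements are deleted. So an example on $n$ elements gives examples for all larger $n$. For $r\ge6$, Proposition~\ref{prop:even} provides one with $n=2(r-1)$. For $r=4$, the enumeration in \cite[Section~4]{BFS} shows that all signotopes on $6$ or $7$ elements are $2$-extendable and that some on $8$ elements are not. \qed

\section{Arbitrary intersection patterns}\label{sec:families}

For Theorem~\ref{thm:families} we work in the interpolation model. We choose polynomials whose graphs have no common point, and then add enough elements to apply Lemma~\ref{lem:path} at every position.

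Let $\Pi_m$ be the space of real polynomials of degree less than $m$. We evaluate them on the projective line $\overline\R=\R\cup\{\infty\}$, the value at $\infty$ being the coefficient of $x^{m-1}$. If finitely many of them have a common nonzero sign at $s_0\in\overline\R$, then they have a common nonzero sign at each point near $s_0$.

\begin{lemma}\label{lem:walk}
Let $m\ge1$, let $A,B\subset\R$ be $m$-sets, and let $f\in\Pi_m$ and $s_0\in\overline\R\setminus(A\cap B)$ satisfy $f(s_0)>0$. There is a sequence $x_1,\dots,x_N$ of reals with $N\ge3m$, starting with the elements of $A$ and ending with those of $B$, such that the polynomials
\[
u_k=\prod_{i=k+1}^{k+m-1}(x-x_i),\qquad 1\le k\le N-m,
\]
span $\Pi_m$, and $f=\sum_kc_ku_k$ for some reals $c_k$ with $c_ku_k(s_0)>0$ for all $k$.
\end{lemma}

\begin{proof}
The case $m=1$ is trivial, so let $m\ge2$. Let $\Omega\subset\Pi_m$ be the open set of polynomials that have $m-1$ distinct real zeros and are positive at $s_0$. Choose a polynomial $R$ with only simple real zeros as follows: for finite $s_0$ it has degree $m-1$ and vanishes at $s_0$, and for $s_0=\infty$ it has degree $m-2$. For large $\tau$, both polynomials $f_\pm=f/2\pm\tau R$ lie in $\Omega$.

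Since $\Omega$ is open, $f_+$ is a strictly positive combination of a basis of $\Pi_m$ contained in $\Omega$. So $f=f_++f_-$ lies in the interior of the cone generated by this basis and $f_-$.

List $A$, then the zero sets of these $m+1$ generators one after another, and then $B$. If $s_0\in A\cup B$, put it at the very beginning or the very end. No $u_k$ vanishes at $s_0$. The polynomials $v_k=\sgn(u_k(s_0))\,u_k$ include positive multiples of all the generators, so $f$ is interior to their cone. Hence $f-\varepsilon\sum_kv_k$ lies in this cone for small $\varepsilon>0$, and $f$ is a strictly positive combination of the $v_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:families}}

Sufficiency is Theorem~\ref{thm:bfs}. For necessity we may pass to a subfamily, so let $\F$ be a pair with $r+|I\cap J|$ even, or a triple. Put $C=\bigcap\F$ and $m=d-|C|\ge1$, and write $I'=I\setminus C$ for $I\in\F$. Since only the order of the ground set matters, we may move the elements of $\bigcup\F$ slightly.

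\smallskip
\emph{Step 1: polynomials.} We find $p_I\in\Pi_m$ for $I\in\F$ such that $p_I=p_J$ on $I'\cap J'$ for all $I,J\in\F$, but at no point of $\overline\R$ do all the $p_I$ agree.

For a pair, $m$ is odd and $I'\cap J'=\emptyset$. We take $p_I=0$ and $p_J=(1+x^2)^{(m-1)/2}$.

For a triple $\{I,J,L\}$, the sets $I'\cap J'$, $I'\cap L'$, $J'\cap L'$ are pairwise disjoint and have size less than $m$. The triples of polynomials with the required agreements form a vector space. For $a\in I'\cap J'$, those for which the derivative of $p_J-p_I$ vanishes at $a$ form a proper subspace. To see this, take $p_I=0$ and $p_J=\pi_{I'\cap J'}$, and obtain $p_L$ by interpolating at most $m$ values. The same holds for the other two intersections. So there is a triple in which all prescribed zeros of the differences are simple.

Perturb this triple so that $p_J-p_I$ and $p_L-p_I$ have no common zero in $\overline\R$. The simple zeros persist, and we move the corresponding elements along with them.

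\smallskip
\emph{Step 2: sequences.} For each $s_0\in\overline\R$ choose $I,J\in\F$ with $p_J(s_0)>p_I(s_0)$. Then $s_0\notin I'\cap J'$, and we apply Lemma~\ref{lem:walk} to $I'$, $J'$, and $f=p_J-p_I$. The terms $c_ku_k$ have a common nonzero sign at each point of a closed neighborhood of $s_0$. Finitely many of these neighborhoods cover $\overline\R$, and we keep only their sequences.

Since the $u_k$ span $\Pi_m$, a small perturbation of the middle entries $x_{m+1},\dots,x_{N-m}$ can be compensated by a small change of the $c_k$. This preserves the sign property on the closed neighborhood. So we may assume that the middle entries of all sequences are distinct and lie outside $\bigcup\F$. Let $E$ consist of these entries and $\bigcup\F$.

\smallskip
\emph{Step 3: the signotope.} Define $h\colon E\to\R$ as follows. On each $I\in\F$ let $h=\pi_Cp_I$. For a sequence from $I'$ to $J'$ put
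\[
W_k=C\cup\{x_k,\dots,x_{k+m-1}\},\qquad f_k=\pi_C\cdot\Bigl(p_I+\sum_{i<k}c_iu_i\Bigr)\qquad(1\le k\le N-m+1),
\]
and let $h=f_k$ on $W_k$. This is consistent, because $f_1=\pi_Cp_I$, the last $f_k$ is $\pi_Cp_J$, and $f_{k+1}-f_k=c_k\pi_Cu_k$ vanishes on the line $W_k\cap W_{k+1}$.

For an $r$-set $X$, let $\sigma(X)$ be the sign of the divided difference $h[X]$, with zero counted as $+$. This is the signotope realized by the vectors $(1,e,\dots,e^{d-1},h(e)+\varepsilon e^d)$ for small $\varepsilon>0$, together with $g=(0,\dots,0,-1)$.

The polynomial $f_k$ has degree less than $d$ and interpolates $h$ on $W_k$. Comparing coefficients of $x^{d-1}$ gives
\[
c_k=h[W_{k+1}]-h[W_k]=(x_{k+m}-x_k)\,h[W_k\cup W_{k+1}].
\]
By \eqref{eq:arc}, $G_s$ contains the arc $W_k\to W_{k+1}$ if $c_ku_k(s)\pi_C(s)>0$, and the opposite arc if this product is negative. For every position $s$ there is a sequence for which this sign does not depend on $k$. So $G_s$ has a directed path of length $N-m\ge2$ between two members of $\F$. By Lemma~\ref{lem:path}, $\F$ is not extendable in $\sigma$. \qed

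\end{document}
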